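\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb, hyperref}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{prpstn}[thrm]{Proposition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}
\renewcommand{\phi}{\varphi}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{The number of good primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that the number of primes $p_n\le x$ with $p_n^2>p_{n-i}p_{n+i}$ for all $0<i<n$, or with $2p_n<p_{n-i}+p_{n+i}$ for all $0<i<n$, is
\[O\bigl(x(\log{x})^{-1-c}\bigr)\]
for some $c>0$, so the reciprocals of these primes have a finite sum. For the second condition we obtain the same saving in every integer sequence with bounded gaps, and show that in this generality a power of the logarithm is the most that can be saved.
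\end{abstract}
\maketitle

\section{Introduction}
Let $p_n$ be the $n^{th}$ prime. We call $p_n$ \emph{good} if
\begin{equation}
p_n^2>p_{n-i}p_{n+i}\qquad\text{for all }1\le i<n,\label{eq:Good}
\end{equation}
and \emph{midpoint convex} if
\begin{equation}
2p_n<p_{n-i}+p_{n+i}\qquad\text{for all }1\le i<n.\label{eq:Midpoint}
\end{equation}
Selfridge conjectured that there are infinitely many good primes. Pomerance \cite{Pomerance} proved in 1979 that both classes are infinite, using the vertices of the convex hulls of the points $(n,\log{p_n})$ and of the points $(n,p_n)$. He also raised the problem of bounding the two classes from above, asking whether they have density zero in the primes (see \cite[A14]{Guy}). For the vertices themselves strong bounds are available: McNew \cite{McNew} showed that only $O((x/\log{x})^{2/3})$ primes up to $x$ give vertices of the second hull. However, \eqref{eq:Good} and \eqref{eq:Midpoint} compare $p_n$ only with symmetric pairs of primes, and do not force it to be a vertex. We know of no published bound of the form $o(\pi(x))$ for either class. Here we save a power of $\log{x}$, by combining a maximum principle with the density increment method from the study of three-term progressions \cite{Bourgain,CLS}.

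\begin{thrm}\label{thrm:Primes}
There is an absolute constant $c>0$ such that
\[\#\{p\le x:p\text{ is good or midpoint convex}\}\ll\frac{x}{(\log{x})^{1+c}}.\]
In particular, the sum of $1/p$ over all good or midpoint convex primes converges.
\end{thrm}

The argument applies to general sequences, and for these it gives the right answer apart from the value of the exponent.

\begin{thrm}\label{thrm:Sequences}
For a sequence of positive integers $a_1<a_2<\dots$, let $M(N)$ be the number of $n\le N$ such that $2a_n<a_{n-i}+a_{n+i}$ for all $1\le i<n$. If $a_n=O(n\log{2n})$, then
\[M(N)\ll \frac{N}{(\log{N})^{c}},\]
where $c>0$ is absolute. On the other hand, there is a sequence with $a_{n+1}-a_n=O(1)$ for which $M(N)\gg N/(\log{N})^3$.
\end{thrm}

A different sparseness property of the points $(n,p_n)$, concerning the number of lines needed to cover them, was recently established by Kominers, Mrazovi\'c, Pomerance and Sol\'e \cite{KMPS}. Their proof uses the error term in the prime number theorem. About the primes we need only Chebyshev's bound and the Brun--Titchmarsh inequality.

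\begin{rmk}
Our value of $c$ is effective but very small, and we do not determine the true order of the count in Theorem \ref{thrm:Primes}. The proof is unchanged if equality is allowed in \eqref{eq:Good} and \eqref{eq:Midpoint}.
\end{rmk}

\section{The prime number graph}\label{sec:Graph}
Both upper bounds come from a single statement about integer-valued functions. It says that a function which is midpoint convex at many points must be exactly linear on a large part of a long arithmetic progression.

\begin{prpstn}\label{prpstn:Main}
There is an absolute constant $c\in(0,1/2)$ such that the following holds for all large integers $N$. Let $f:\{1,\dots,3N\}\rightarrow\mathbb{Z}$ satisfy
\begin{equation}
\sum_{n<3N}|f(n+1)-f(n)|\le N(\log{N})^2.\label{eq:Variation}
\end{equation}
Let $\cA\subseteq(N,2N]$ be a set of at least $N(\log{N})^{-c}$ integers such that
\begin{equation}
f(n-i)+f(n+i)\ge 2f(n)\qquad\text{for all $n\in\cA$ and $1\le i\le N^{1/4}$.}\label{eq:Convex}
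\end{equation}
Then there is an arithmetic progression of length $J\ge\exp(\sqrt{\log{N}})$ containing at least $J(\log{N})^{-1/50}$ elements $n$ of $\cA$ for which the points $(n,f(n))$ all lie on one line.
\end{prpstn}

\begin{proof}[Proof of Theorem \ref{thrm:Primes} assuming Proposition \ref{prpstn:Main}]
Take $f(n)=p_n$ or $f(n)=-p_n$. In either case \eqref{eq:Variation} holds, since $p_{3N}\ll N\log{N}$.

We check that the conclusion of Proposition \ref{prpstn:Main} is impossible for these functions. Write the progression as $n_0+kq$ with $1\le k\le J$ and $q>0$. The relevant points $(k,p_{n_0+kq})$ lie on a line, of slope $u/v$ in lowest terms, say. The corresponding values of $k$ are congruent modulo $v$, so the primes lie among $J$ consecutive terms of a progression with difference $u\le p_{2N}$. By the Brun--Titchmarsh inequality \cite{MontgomeryVaughan}, the number of primes among these terms is
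\[\ll \frac{u}{\phi(u)}\frac{J}{\log{J}}\ll\frac{J\log\log{N}}{\sqrt{\log{N}}},\]
which is $o(J(\log{N})^{-1/50})$. Hence any set $\cA\subseteq(N,2N]$ satisfying \eqref{eq:Convex} has fewer than $N(\log{N})^{-c}$ elements.

With $f(n)=p_n$, this bounds the number of $n\in(N,2N]$ for which $p_n$ is midpoint convex. For good primes, put $i_0=\lfloor N^{1/4}\rfloor$. Since
\[\sum_{N<n\le 2N}(p_{n+i_0}-p_{n-i_0})\le 2i_0p_{3N},\]
all but $O(N^{3/4}\log{N})$ of these $n$ have $p_{n+i_0}-p_{n-i_0}\le N^{1/2}$. If $n$ has this property and $p_n$ is good, then for $i\le i_0$ the inequality \eqref{eq:Good} rearranges to give
\[p_n(p_{n-i}+p_{n+i}-2p_n)<(p_{n+i}-p_n)(p_n-p_{n-i})\le N<p_n.\]
The integer $p_{n-i}+p_{n+i}-2p_n$ is therefore at most $0$, which is \eqref{eq:Convex} for $f(n)=-p_n$.

Thus $O(N(\log{N})^{-c})$ indices in $(N,2N]$ give good or midpoint convex primes. Summing over dyadic ranges up to $\pi(x)$ gives the stated bound, and the convergence of $\sum 1/p$ follows by partial summation.
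\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm:Sequences} assuming Proposition \ref{prpstn:Main}]
Suppose that $N$ is large and that at least $N(\log{N})^{-c}$ indices in $(N,2N]$ are counted by $M(2N)$. Apply Proposition \ref{prpstn:Main} to these indices, with $f(n)=a_n$. The collinear points occupy a proportion at least $(\log{J})^{-1/25}$ of a progression of length $J$. Bourgain \cite{Bourgain} proved that a subset of $\{1,\dots,J\}$ with no non-trivial three-term progression has density $O((\log\log{J}/\log{J})^{1/2})$. Hence three of our indices have the form $n-i,n,n+i$ with $0<i<n$, and then $2a_n=a_{n-i}+a_{n+i}$. This is a contradiction, and the upper bound follows by dyadic summation.

For the example we use a sum of squares, in the manner of Behrend \cite{Behrend}. Let $\|\theta\|$ be the distance from $\theta$ to the nearest integer, and put
\[Q_j=2^{2^j+j+2},\qquad h(t)=\sum_{j\ge0}\frac{Q_{j+1}^2}{Q_j^2}\Bigl\|\frac{t}{Q_{j+1}}\Bigr\|^2,\qquad a_n=601n+\lfloor 600h(n)\rfloor.\]
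The $j^{th}$ term of $h$ vanishes at $0$ and has Lipschitz constant $Q_{j+1}/Q_j^2=2^{-j-1}$. Thus the series converges, and $1\le a_{n+1}-a_n\le1201$.

If $\|\theta\|\le 1/8$, then for every real $t$ we have
\begin{equation}
\|\theta-t\|^2+\|\theta+t\|^2-2\|\theta\|^2\ge\|t\|^2/3.\label{eq:Arc}
\end{equation}
Indeed, the left side is $2\|t\|^2$ when $\|t\|\le3/8$, and is at least $1/8-1/32$ otherwise. Suppose that $\|n/Q_j\|\le1/8$ for all $j\ge1$. Given $1\le i<n$, let $j\ge0$ be least such that $i\le Q_{j+1}/2$, so that $i/Q_j\ge1/8$. Applying \eqref{eq:Arc} to every term of $h$ and keeping only the $j^{th}$, we find
\[h(n-i)+h(n+i)-2h(n)\ge \frac{i^2}{3Q_j^2}\ge\frac{1}{192}.\]
As $600/192>2$, this gives $a_{n-i}+a_{n+i}>2a_n$. The condition on $n$ holds if its binary digits in the places $Q_j/2$, $Q_j/4$ and $Q_j/8$ vanish for each $j\ge1$. For $n<2^k$ this restricts at most $3(\log{k})/\log{2}+O(1)$ digits, so $M(2^k)\gg2^k/k^3$.
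\end{proof}

The rest of the paper proves Proposition \ref{prpstn:Main}. We first locate two scales, one a large power of the other, between which $\cA$ is evenly spread. There a maximum principle shows that $f$ is close to a linear function, with an error governed by the smaller scale. We then reduce this error repeatedly by passing to Bohr sets.

The cost of halving the error depends on the density of the set we work with, and the density of $\cA$ itself is too small for our purposes. But while the error is large we may smooth $\cA$ over long intervals, and then only the ratio of its densities at two scales matters. The sparseness of $\cA$ is therefore felt only in the last stages, when few halvings remain.

\section{The maximum principle}\label{sec:Maximum}
Hyers and Ulam \cite{HyersUlam} showed that an approximately convex function is close to a convex one. We need a variant in which the inequality is known only for midpoints, and only on most of an interval.

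\begin{lmm}\label{lmm:Rigid}
Let $m$ be a large integer, let $E>0$, and let $\cE\subseteq\{1,\dots,m\}$ omit at most $m/400$ integers. Suppose that $F:\cE\rightarrow\mathbb{R}$ takes values in an interval of length $Em$, and that
\[F(b-k)+F(b+k)\ge 2F(b)-2E\qquad\text{whenever }b-k,\,b,\,b+k\in\cE.\]
Then there are an affine function $\ell$, with slope at most $20E$ in absolute value, and an interval of $\lfloor\sqrt{m}\rfloor$ integers in $[1,m]$, such that at least half of the integers $b$ in this interval lie in $\cE$ and satisfy $F(b)=\ell(b)+O(E\log{m})$.
\end{lmm}
\begin{proof}
Call an interval of integers in $[1,m]$ bad if more than $1/20$ of its elements lie outside $\cE$, and let $\cG\subseteq\cE$ be the set of integers in $[1,m]$ lying in no bad interval. A minimal family of bad intervals with the same union covers each point at most twice. This union therefore has at most $40\cdot m/400$ elements, and so $|\cG|\ge9m/10$.

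Fix $x<z$ in $\cG$, and let $\ell_0$ be the affine function agreeing with $F$ at $x$ and $z$. On $\cE\cap[x,z]$ we consider
\[F^*(y)=F(y)-\ell_0(y)-33E\psi(y),\qquad \psi(y)=\log(1+y-x)+\log(1+z-y).\]
Let $y\in\cE$ with $x<y<z$, and put $\rho=\min(y-x,z-y)$. The interval $[y-\rho,y+\rho]$ contains $x$ or $z$, so at most $(2\rho+1)/20$ of its integers lie outside $\cE$. There are more than $\rho/2$ integers $k\in[\rho/2,\rho]$, so one of them has $y\pm k\in\cE$. Both terms of $\psi$ are concave and $k\ge(1+\rho)/4$, whence
\[\psi(y-k)+\psi(y+k)-2\psi(y)\le\log\Bigl(1-\frac{k^2}{(1+\rho)^2}\Bigr)\le-\frac{1}{16}.\]
It follows that $F^*(y-k)+F^*(y+k)>2F^*(y)$. The maximum of $F^*$ is therefore attained at $x$ or $z$, where $F^*\le0$. Hence
\begin{equation}
F(y)\le\ell_0(y)+66E\log{m}\qquad\text{for all }y\in\cE\cap[x,z].\label{eq:Chord}
\end{equation}

Let $\Phi$ be the greatest convex function on $[\min\cG,\max\cG]$ with $\Phi\le F$ on $\cG$. Its graph consists of chords joining points $(x,F(x))$ with $x\in\cG$. Thus \eqref{eq:Chord} gives $F=\Phi+O(E\log{m})$ on $\cG$, and $\Phi$ takes values in an interval of length $Em$. Since $\min\cG\le m/10+1$ and $\max\cG\ge9m/10$, the slope of $\Phi$ lies in $[-20E,20E]$ throughout $[m/5,4m/5]$.

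This range contains at least $\sqrt{m}/2$ disjoint intervals of $\lfloor\sqrt{m}\rfloor$ integers. At most $\sqrt{m}/4$ of them have more than half of their elements outside $\cG$. On one of the others the slope of $\Phi$ increases by at most $160E/\sqrt{m}$, and there $\Phi$ is within $160E$ of a tangent line. We take this line as $\ell$.
\end{proof}

\section{Setup}\label{sec:Setup}
Let $P$ be an odd prime and $G=\mathbb{Z}/P\mathbb{Z}$. We write $g*h(x)=\sum_y g(y)h(x-y)$, and we let $\mu_S$ be the uniform probability measure on a non-empty set $S$. A \emph{Bohr set} of rank $r\ge0$ is a set
\[B=\{x\in G:\|\gamma_jx/P\|\le\rho_j\text{ for }1\le j\le r\},\]
where the frequencies $\gamma_j\in G$ and the widths $\rho_j>0$ are regarded as part of the data. The \emph{dilate} $B^{(\tau)}$ is obtained by multiplying every width by $\tau$. Thus $B=-B$ and $B^{(\sigma)}+B^{(\tau)}\subseteq B^{(\sigma+\tau)}$. For $u\in\{2,4\}$ the set $u\cdot B=\{ux:x\in B\}$ is a Bohr set with frequencies $\gamma_j/u$ and the same widths, and it is contained in $B^{(u)}$.

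\begin{lmm}\label{lmm:Size}
Let $B$ have rank $r$, let $\Gamma\subseteq G$, and let $0<\tau\le1$. Then
\[\#\{x\in B^{(\tau)}:\|\gamma x/P\|\le\tau\text{ for all }\gamma\in\Gamma\}\ge(\tau/3)^{r+|\Gamma|}|B|.\]
\end{lmm}
\begin{proof}
Cut each $[-\rho_j,\rho_j]$ into at most $3/\tau$ intervals of length at most $\tau\rho_j$, and for each $\gamma\in\Gamma$ cut $\mathbb{R}/\mathbb{Z}$ into at most $3/\tau$ arcs of length at most $\tau$. This divides $B$ into at most $(3/\tau)^{r+|\Gamma|}$ classes. The difference of any two elements of the largest class lies in the set to be counted.
\end{proof}

Let $\alpha_0\le1/50$ be a sufficiently small positive absolute constant. Given $0<\alpha\le\alpha_0$, we put
\begin{equation}
d=2\alpha^{-8},\qquad\epsilon=\frac{\alpha^3}{1000},\qquad\kappa=\frac{\epsilon}{10d},\qquad D=\lceil\epsilon^{-2}\rceil.\label{eq:Parameters}
\end{equation}
Following Bourgain \cite{Bourgain}, we work mainly with Bohr sets that are almost invariant under small shifts. We call $B$ \emph{regular} if its rank is at most $d$ and $|B^{(1+\kappa)}|\le(1+\epsilon)|B|$. If $B$ is regular, then so are $2\cdot B$ and $4\cdot B$.

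Regularity depends on $\alpha$, which will change during the argument, so we want a notion of density that does not refer to it. For $g:G\rightarrow[0,\infty)$ we define
\begin{equation}
\dd(g;B)=\inf_{\lambda}\max_{x\in G}\sum_{t}\lambda(t)g(x+t),
\end{equation}
where $\lambda$ runs over all probability measures supported on $B$. This quantity is monotone and homogeneous in $g$, and is at least the mean of $g$ on $G$. Moreover
\begin{equation}
\dd(g;B)\le\dd(g';B)\qquad\text{if $g$ is an average of translates of $g'$.}\label{eq:Average}
\end{equation}

\begin{lmm}\label{lmm:Regular}
Every Bohr set $B$ of rank at most $d$ has a regular dilate $B^{(\tau)}$ with $1/2\le\tau\le1$. If $C$ is regular and $g:G\rightarrow[0,1]$ has mean $\beta$ on a translate of $C$, then $\dd(g;C^{(\kappa)})\ge\beta-\epsilon$.
\end{lmm}
\begin{proof}
Let $m=\lfloor(\log{2})/\kappa\rfloor$, so that $m\ge6d/\epsilon$ and $(1+\kappa)^m\le2$. If none of the choices $\tau=(1+\kappa)^j/2$ with $0\le j<m$ were regular, then Lemma \ref{lmm:Size} would give
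\[|B|\ge(1+\epsilon)^m|B^{(1/2)}|\ge2^{6d}6^{-d}|B|,\]
which is absurd.

Now suppose that $g$ has mean $\beta$ on $x_0+C$. For $t\in C^{(\kappa)}$ we have
\[|C\setminus(C+t)|=|(C+t)\setminus C|\le\epsilon|C|,\]
so $g$ has mean at least $\beta-\epsilon$ on $x_0+t+C$. Average this over $t$ with respect to $\lambda$, and then take the best $x\in x_0+C$.
\end{proof}

\section{Convexity estimates}\label{sec:Estimates}
We keep the notation \eqref{eq:Parameters}. Our first lemma says that two well-spread weights of large enough total mass have a convolution which is positive at nearly all points close to the origin. The random sampling of a Fourier series in its proof is the technique of Croot, \L aba and Sisask \cite{CLS}.

\begin{lmm}\label{lmm:Cover}
Let $\beta\ge\alpha$. Let $B$ and $C$ be regular, with $C\subseteq B^{(\kappa/2)}$, and suppose that $C$ has rank $r\le d-D$. Let $g_1,g_2:G\rightarrow[0,1]$ be supported on $B$, with
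\[\sum_x(g_1(x)+g_2(x))\ge1.1\beta|B|.\]
Suppose that $g_1$ and $g_2$ have mean at most $1.01\beta$ on every translate of every regular Bohr set of rank at most $r+D$ and size at least $\kappa^{2d}|C|$. Then $g_1*g_2$ vanishes at no more than $\alpha|C|/100$ points of $C$.
\end{lmm}
\begin{proof}
Put $\phi=g_1*g_2/|B|$ and write $\phi(x)=\sum_{\gamma\in G}c_\gamma e^{2\pi i\gamma x/P}$. The Cauchy--Schwarz inequality and Parseval's identity give $\sum_\gamma|c_\gamma|\le1$. Consider the random function which equals $(c_\gamma/|c_\gamma|)e^{2\pi i\gamma x/P}$ with probability $|c_\gamma|$, and is zero with the remaining probability. The average of $D$ independent copies has expectation $\phi(x)$ and variance at most $1/D\le\epsilon^2$ at each $x$. Hence some outcome $\psi$, involving a set $\Gamma$ of at most $D$ frequencies, satisfies
\begin{equation}
\sum_{x\in C^{(1+\kappa)}}|\phi(x)-\psi(x)|^2\le2\epsilon^2|C|.\label{eq:Sample}
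\end{equation}

Let $C'$ be a regular dilate, by a factor in $[1/2,1]$, of the Bohr set
\[\{x\in C^{(\kappa/2)}:\|\gamma x/P\|\le\kappa/2\text{ for all }\gamma\in\Gamma\}.\]
It has rank at most $r+D$, and $|C'|\ge(\kappa/36)^d|C|\ge\kappa^{2d}|C|$ by Lemma \ref{lmm:Size}. If $t\in C'+C'$, then $C-t\subseteq C^{(1+\kappa)}$, and $|\psi(x-t)-\psi(x)|\le2\pi\kappa\le\epsilon$ for all $x$. By \eqref{eq:Sample}, the function $\phi(x-t)-\phi(x)$ therefore has norm at most $4\epsilon$ in $L^2(\mu_C)$. Averaging over $t$, we obtain
\begin{equation}
\frac{1}{|C|}\sum_{x\in C}\Bigl|\frac{h_1*h_2(x)}{|B|}-\phi(x)\Bigr|^2\le16\epsilon^2,\qquad\text{where }h_j=g_j*\mu_{C'}.\label{eq:Smooth}
\end{equation}

By hypothesis $0\le h_1,h_2\le b$, where $b=1.01\beta$. Consequently
\[h_1(y)h_2(x-y)\ge b\,(h_1(y)+h_2(x-y)-b).\]
For $x\in C$, both $h_1(y)$ and $h_2(x-y)$ vanish unless $y\in B^{(1+\kappa)}$. Summing over these $y$ gives
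\[\frac{h_1*h_2(x)}{|B|}\ge b\,(1.1\beta-(1+\epsilon)b)\ge\frac{\alpha^2}{20}.\]
By \eqref{eq:Smooth}, the proportion of $x\in C$ with $\phi(x)=0$ is at most $(80\epsilon/\alpha^2)^2\le\alpha/100$.
\end{proof}

We now show that the range of an approximately convex function can be reduced by a factor of about $2^T$. The important features are that the rank obtained does not depend on $T$, and that the loss in $\log{|B|}$ is linear in $T$.

\begin{lmm}\label{lmm:Shrink}
Let $0<\alpha\le\alpha_0$, let $E>0$, and let $T\ge1$ be an integer. Let $B$ be a Bohr set of rank at most $\alpha^{-8}$, and let $g:G\rightarrow[0,1]$ satisfy $\dd(g;B)\ge\alpha$. Let $\xi$ be a real function on the support of $g$, with values in an interval of length $2^TE$, such that
\begin{equation}
\xi(x)+\xi(z)\ge2\xi(y)-E\label{eq:Approx}
\end{equation}
whenever $x,y,z$ lie in this support and $x+z=2y$. Then there are an interval $I$ of length $11E$ and a Bohr set $B'$ of rank at most $2\alpha^{-8}$ with
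\[|B'|\ge\exp(-T\alpha^{-10})|B|,\qquad\dd(g\one_{\xi\in I};B')\ge\dd(g;B)/2.\]
\end{lmm}
\begin{proof}
We begin by passing to a Bohr set within which the density of $g$ cannot be increased much. Let $r\ge0$ be the largest integer for which there is a Bohr set $B_*$ of rank at most $\alpha^{-8}+rD$ with
\[|B_*|\ge\exp(-rT\alpha^{-9})|B|,\qquad\dd(g;B_*)\ge1.005^r\dd(g;B).\]
Fix such a $B_*$, and put $\beta=1.005^r\dd(g;B)\ge\alpha$. Since $g\le1$ we have $r\ll\log(1/\alpha)$. As $\alpha_0$ is small, it follows that
\begin{equation}
\alpha^{-8}+(r+1)D\le d,\qquad r+1\le\alpha^{-1},\qquad\kappa^{20d}\ge\exp(-\alpha^{-9}).\label{eq:Small}
\end{equation}
Suppose that $C$ is regular, with rank at most $\alpha^{-8}+(r+1)D$ and size at least $\kappa^{18Td}|B_*|$. Then
\begin{equation}
\text{$g$ has mean at most $1.01\beta$ on every translate of $C$.}\label{eq:Spread}
\end{equation}
Otherwise Lemma \ref{lmm:Regular} would give $\dd(g;C^{(\kappa)})\ge1.005\beta$, while Lemma \ref{lmm:Size} gives $|C^{(\kappa)}|\ge\kappa^{20Td}|B_*|$. By \eqref{eq:Small}, this contradicts the maximality of $r$.

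Next we choose a centre. Starting from $B_*$, we dilate $2T+6$ times in succession, each time by a factor in $[\kappa/16,\kappa/8]$ which makes the result regular. By Lemma \ref{lmm:Size}, each step multiplies the size by at least $\kappa^{2d}$. Each of the resulting sets $C$ therefore has size at least $\kappa^{16Td}|B_*|$, and both $C$ and $2\cdot C$ lie in $B_*$.

Use the average of all the measures $\mu_C$ and $\mu_{2\cdot C}$ in the definition of $\dd(g;B_*)$. This gives a point $x$ such that the means of $g$ on the sets $x+C$ and $x+2\cdot C$ have average at least $\beta$. After translating $g$ and $\xi$, we may assume that $x=0$. By \eqref{eq:Spread}, none of these means exceeds $1.01\beta$. For each $C$, the sum of the two means falls short of $2.02\beta$ by a non-negative amount, and on average by at most $0.02\beta$. For at least half of the sets $C$ the shortfall is at most $0.04\beta$, and then both means are at least $0.97\beta$.

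Put $m=T+2$. We have found regular dilates $C_0,\dots,C_m$ of $B_*$ such that $g$ has mean at least $0.97\beta$ on each $C_j$ and each $2\cdot C_j$, and such that
\[C_k\subseteq C_j^{(\kappa/2)},\qquad4\cdot C_k\subseteq C_j^{(\kappa/2)}\qquad\text{for }j<k.\]
Let $t_j$ be a value of $\xi$ such that at least $3/5$ of the mass of $g$ on $C_j$ has $\xi\le t_j$, and at least $2/5$ has $\xi\ge t_j$.

We apply Lemma \ref{lmm:Cover} in two ways. Each time the weights are bounded by $g(u)$ or $g(-2u)$, so the hypothesis on their means follows from \eqref{eq:Spread}.

First let $0\le j<k\le m$. Take both $g_1$ and $g_2$ to be the restriction of $g$ to the points of $C_j$ where $\xi\le t_j$. Their total mass is at least $1.2\cdot0.97\beta|C_j|$, so the lemma applies to the pair of Bohr sets $C_j$ and $4\cdot C_k$. For all but $\alpha|C_k|/100$ elements $w\in C_k$ we can then write $4w=u+v$ with $\xi(u),\xi(v)\le t_j$. For these $w$, \eqref{eq:Approx} gives
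\begin{equation}
g(2w)=0\qquad\text{or}\qquad\xi(2w)\le t_j+E.\label{eq:Upper}
\end{equation}

Second, let $1\le j<m$. Take $g_1(u)=g(u)$ when $u\in C_j$ and $\xi(u)\ge t_j$, take $g_2(v)=g(-2v)$ when $v\in C_j$ and $\xi(-2v)\le t_{j-1}+E$, and let both vanish elsewhere. The mass of $g_1$ is at least $0.4\cdot0.97\beta|C_j|$. By \eqref{eq:Upper} for the indices $j-1$ and $j$, the mass of $g_2$ is at least $0.96\beta|C_j|$. Thus the lemma applies to $C_j$ and $C_m$. For all but $\alpha|C_m|/100$ elements $w\in C_m$ we can write $w=u+v$ with $g_1(u)g_2(v)>0$. Since $2w+(-2v)=2u$, for these $w$ the inequality \eqref{eq:Approx} gives
\begin{equation}
g(2w)=0\qquad\text{or}\qquad\xi(2w)\ge2t_j-t_{j-1}-2E.\label{eq:Lower}
\end{equation}

Let $t$ be a value of $\xi$ which is a median for the mass of $g$ on $2\cdot C_m$, and put $e_j=t_j-t$. For each $j$, the exceptions to \eqref{eq:Lower}, or to \eqref{eq:Upper} with $k=m$, carry less than half of this mass. Both inequalities therefore hold with $t$ in place of $\xi(2w)$, that is,
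\[-E\le e_j\le\frac{e_{j-1}}{2}+E\qquad\text{for }1\le j<m.\]
Since $e_0\le2^TE$, induction gives $e_j\le2^{T-j}E+2E$. In particular $e_{m-2}\le3E$ and $-E\le e_{m-1}\le3E$.

Finally we use \eqref{eq:Upper} and \eqref{eq:Lower} with $j=m-1$ and $k=m$. They show that, for $I=[t-7E,t+4E]$, the function $g\one_{\xi\in I}$ has mean at least $0.95\beta$ on $2\cdot C_m$. Let $B'=(2\cdot C_m)^{(\kappa)}$. Then $\dd(g\one_{\xi\in I};B')\ge0.95\beta-\epsilon\ge\beta/2$ by Lemma \ref{lmm:Regular}. Since $|B'|\ge\kappa^{20Td}|B_*|$, the bounds for the rank and size of $B'$ follow from \eqref{eq:Small}.
\end{proof}

\begin{proof}[Completion of the proof of Proposition \ref{prpstn:Main}]
We put
\[L=\log{N},\qquad K=\lceil3^{400}\alpha_0^{-10}\rceil,\qquad c=\frac{\log{1.001}}{5\log{K}},\qquad s_j=2^{K^j}.\]
Let $j_0$ be least with $s_{j_0}\ge\exp(\sqrt{L})$, and let $j_1$ be greatest with $s_{j_1}\le N^{1/4}$. Then $\log{s_{j_0}}\asymp\sqrt{L}$, $\log{s_{j_1}}\asymp L$ and $K^{j_1}\le L$.

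We first delete from $\cA$ every $n$ which fails to satisfy
\begin{equation}
\sum_{n-s_j\le u<n+s_j}|f(u+1)-f(u)|\le L^4s_j\qquad\text{for all }j_0\le j\le j_1.\label{eq:Local}
\end{equation}
By \eqref{eq:Variation}, each $j$ accounts for at most $2N/L^2$ deletions. At least $NL^{-c}/2$ elements remain.

Let $\delta_j$ be the greatest density of $\cA$ on an interval of $s_j$ integers, so that $\delta_{j_1}\ge L^{-c}/4$. Choose $j_*\in[j_0,j_1]$ to maximize $1.001^j\delta_j$, and write
\[\delta=\delta_{j_*},\qquad W=s_{j_*},\qquad k=j_*-j_0,\qquad\sigma_i=s_{j_*-i}.\]
Comparison with $j_1$ shows that $\delta\ge L^{-c}/4$ and $1.001^{j_1-j_*}\le4L^c$. By the choice of $c$, the latter gives $K^{j_1-j_*}\ll L^{1/5}$. For large $N$ we therefore have $k\ge1$ and
\begin{equation}
\log{W}\ge L^{3/4},\qquad3^k\le L^{1/400},\qquad\delta_{j_*-i}\le1.001^i\delta\quad\text{for }0\le i\le k.\label{eq:Scales}
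\end{equation}

Take an interval of $W$ integers on which $\cA$ has density $\delta$, and cut it into $m=W/\sigma_1$ consecutive blocks of length $\sigma_1$, numbered $1,\dots,m$. Let $\cE$ be the set of blocks on which $\cA$ has density at least $\delta/2$. No block has density above $1.001\delta$, so $\cE$ omits at most $m/500$ blocks.

For $b\in\cE$ pick $n_b\in\cA$ in block $b$, and put $F(b)=f(n_b)$ and $E=L^4\sigma_1$. By \eqref{eq:Local}, $f$ varies by at most $E$ on each block in $\cE$, and by at most $Em$ on the whole interval. The points $n_b\pm h\sigma_1$ lie in the blocks $b\pm h$, so \eqref{eq:Convex} gives
\[F(b-h)+F(b+h)\ge2F(b)-2E\qquad\text{whenever }b-h,\,b,\,b+h\in\cE.\]
We may now apply Lemma \ref{lmm:Rigid}. It yields an interval of $V=\sigma_1\lfloor\sqrt{m}\rfloor$ integers, a subset $\cA_1$ of $\cA$ in this interval with $|\cA_1|\ge\delta V/4$, and an affine function $\ell$ of $n$, with slope at most $20L^4$ in absolute value, such that
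\[\xi(n)=f(n)-\ell(n)\]
is $O(L^5\sigma_1)$ on $\cA_1$. Since $\sigma_1\ge\exp(\sqrt{L})$, the set $\xi(\cA_1)$ lies in an interval of length $\sigma_1^2$. We also have $W^{1/2}\le V\le W/2$.

Choose a prime $P\in[10V,20V]$. We extend the interval containing $\cA_1$ by $V$ integers to the right, and identify it with its image in $G=\mathbb{Z}/P\mathbb{Z}$. Three of its points satisfy $x+z=2y$ in $G$ only if they do so in $\mathbb{Z}$. Let $\nu_i$ be the uniform probability measure on $\{0,\dots,\sigma_i-1\}$, and put
\[\alpha_i=3^{-i}\alpha_0,\qquad T_i=2K^{j_*-i},\]
so that $2^{T_i}=\sigma_i^2$. For $1\le i\le k$ we shall construct a set $\cA_i\subseteq\cA_1$ and a Bohr set $B_i$ of rank at most $\alpha_i^{-8}$, such that $\xi(\cA_i)$ lies in an interval of length $\sigma_i^2$, and
\begin{equation}
\dd(\one_{\cA_i}*\nu_i;B_i)\ge\frac{\delta}{40\cdot2^i},\qquad|B_i|\ge P\exp\Bigl(-\sum_{1\le h<i}T_h\alpha_h^{-10}\Bigr).\label{eq:Induction}
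\end{equation}
For $i=1$ we take $B_1=G$, noting that $|\cA_1|/P\ge\delta/80$.

Suppose that $i<k$ and that $\cA_i$ and $B_i$ have been found. We put
\[g=\frac{\one_{\cA_i}*\nu_{i+1}}{\delta_{j_*-i-1}},\qquad E=L^5\sigma_{i+1},\]
and verify the hypotheses of Lemma \ref{lmm:Shrink} with $\alpha=\alpha_i$ and $T=T_i$. The definition of $\delta_j$ gives $0\le g\le1$. Since $\sigma_{i+1}$ divides $\sigma_i$, the measure $\nu_i$ is an average of translates of $\nu_{i+1}$. Thus \eqref{eq:Average}, \eqref{eq:Scales} and \eqref{eq:Induction} give
\begin{equation}
\dd(g;B_i)\ge\frac{\delta}{40\cdot2^i\delta_{j_*-i-1}}\ge\frac{1}{40\cdot2^i\cdot1.001^{i+1}}\ge\alpha_i.\label{eq:Relative}
\end{equation}

Each point of the support of $g$ has the form $n+t$ with $n\in\cA_i$ and $0\le t<\sigma_{i+1}$. For all such $n$ and $t$, \eqref{eq:Local} gives
\begin{equation}
|\xi(n+t)-\xi(n)|\le21L^4\sigma_{i+1}\le E.\label{eq:Near}
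\end{equation}
Hence on this support $\xi$ takes values in an interval of length $\sigma_i^2+2E\le2^{T_i}E$.

Now let $x,y,z$ be points of the support with $x+z=2y$, and write $y=n+t$ as above. The points $x$ and $x-t$ are within $\sigma_{i+1}$ of a common element of $\cA$, and the same is true for $y$ and for $z$. Applying \eqref{eq:Local} to each pair, and then \eqref{eq:Convex} at $n$, we find that
\[f(x)+f(z)-2f(y)\ge f(x-t)+f(z-t)-2f(n)-4L^4\sigma_{i+1}\ge-E.\]
(Here $|z-y|\le2V\le N^{1/4}$.) Since $\ell$ is affine, this is \eqref{eq:Approx}.

Lemma \ref{lmm:Shrink} now provides an interval $I$ and a Bohr set $B_{i+1}$, which has the required size and has rank at most $2\alpha_i^{-8}\le\alpha_{i+1}^{-8}$. Let $\cA_{i+1}$ consist of those $n\in\cA_i$ for which $\xi(n)$ is within $E$ of $I$. Then $\xi(\cA_{i+1})$ lies in an interval of length $13E\le\sigma_{i+1}^2$. By \eqref{eq:Near} we have
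\[\one_{\cA_{i+1}}*\nu_{i+1}\ge\delta_{j_*-i-1}\,g\one_{\xi\in I}.\]
Together with Lemma \ref{lmm:Shrink} and the first inequality in \eqref{eq:Relative}, this gives \eqref{eq:Induction} for $i+1$, and completes the construction.

The total loss in size is a geometric series. By the choice of $K$,
\[\sum_{h\ge1}T_h\alpha_h^{-10}=2\alpha_0^{-10}K^{j_*}\sum_{h\ge1}\Bigl(\frac{3^{10}}{K}\Bigr)^h\le\frac{\log{W}}{4},\]
and so $|B_k|\ge PW^{-1/4}\ge W^{1/4}$.

We apply Lemma \ref{lmm:Shrink} once more, this time without smoothing. Put $J=\sigma_k=s_{j_0}$, and take
\[B=B_k,\qquad g=\one_{\cA_k},\qquad\alpha=L^{-1/100},\qquad E=J^{-2},\qquad T=4K^{j_0}\ll L^{1/2}.\]
Then $2^TE=\sigma_k^2$, and \eqref{eq:Approx} follows from \eqref{eq:Convex}. By \eqref{eq:Scales} we have $\alpha_k\ge\alpha$, so $B_k$ has rank at most $\alpha^{-8}$. Since $c<1/400$, we also obtain $\dd(g;B_k)\ge L^{-1/200}/160\ge\alpha$ from \eqref{eq:Average} and \eqref{eq:Induction}. The lemma gives a set $\cA'\subseteq\cA_k$, on which $\xi$ varies by at most $11J^{-2}$, and a Bohr set $B'$ of rank at most $2L^{2/25}$, with
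\[\dd(\one_{\cA'};B')\ge L^{-1/50},\qquad\log{|B'|}\ge\frac{\log{W}}{4}-O(L^{3/5})\ge\frac{L^{3/4}}{5}.\]

Apply Lemma \ref{lmm:Size} to $B'$, with $\tau=1/(4J)$ and $\Gamma=\{1\}$. Since $L^{2/25}\log{J}=o(L^{3/4})$, the set counted there has more than one element. Hence there is an integer $q$ with $0<q\le P/(4J)$ such that $q,2q,\dots,Jq$ all lie in $B'$. By the definition of $\dd$, for some $n_0$ we have $n_0+hq\in\cA'$ modulo $P$ for at least $JL^{-1/50}$ values of $h\in\{1,\dots,J\}$. The progression has diameter less than $P/4$ and $\cA'$ has diameter less than $P/10$. We can therefore choose the integer $n_0$ so that all these relations hold in $\mathbb{Z}$.

If $h_1<h_2<h_3$ are three of these values, then
\[(h_3-h_2)f(n_0+h_1q)-(h_3-h_1)f(n_0+h_2q)+(h_2-h_1)f(n_0+h_3q)\]
is an integer. It is unchanged when $f$ is replaced by $\xi$, so its absolute value is at most $J\cdot11J^{-2}<1$. It therefore vanishes, and the corresponding points of the graph of $f$ are collinear. This proves Proposition \ref{prpstn:Main}, and with it Theorems \ref{thrm:Primes} and \ref{thrm:Sequences}.
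\end{proof}

\begin{thebibliography}{9}
\bibitem{Behrend}
F.~A. Behrend.
\newblock On sets of integers which contain no three terms in arithmetical progression.
\newblock {\em Proc. Nat. Acad. Sci. U.S.A.}, 32:331--332, 1946.

\bibitem{Bourgain}
J.~Bourgain.
\newblock On triples in arithmetic progression.
\newblock {\em Geom. Funct. Anal.}, 9:968--984, 1999.

\bibitem{CLS}
E.~Croot, I.~\L aba, and O.~Sisask.
\newblock Arithmetic progressions in sumsets and $L^p$-almost-periodicity.
\newblock {\em Combin. Probab. Comput.}, 22:351--365, 2013.

\bibitem{Guy}
R.~K. Guy.
\newblock {\em Unsolved problems in number theory}.
\newblock Springer, New York, third edition, 2004.

\bibitem{HyersUlam}
D.~H. Hyers and S.~M. Ulam.
\newblock Approximately convex functions.
\newblock {\em Proc. Amer. Math. Soc.}, 3:821--828, 1952.

\bibitem{KMPS}
S.~D. Kominers, R.~Mrazovi\'c, C.~Pomerance, and P.~Sol\'e.
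\newblock Lines in the prime number graph.
\newblock Preprint, arXiv:2605.22752, 2026.

\bibitem{McNew}
N.~McNew.
\newblock The convex hull of the prime number graph.
\newblock In {\em Irregularities in the distribution of prime numbers}, pages 125--141. Springer, Cham, 2018.

\bibitem{MontgomeryVaughan}
H.~L. Montgomery and R.~C. Vaughan.
\newblock The large sieve.
\newblock {\em Mathematika}, 20:119--134, 1973.

\bibitem{Pomerance}
C.~Pomerance.
\newblock The prime number graph.
\newblock {\em Math. Comp.}, 33:399--408, 1979.
\end{thebibliography}
\end{document}
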